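\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\mathcal{A}^{\mathrm{top}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{A short proof of the character formula for the Kri\v{z} model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R80, 20C30; Secondary 55P62, 05E10}

\begin{abstract}
Ashraf, Azam and Berceanu decomposed the Kri\v{z} model $E(X,n)$ into
$\Sy_n$-modules induced from one-dimensional characters. Their theorem is
derived here directly from the defining relations. The theorem of Stanley and
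Lehrer--Solomon, on which it relied, is read off from the leading term of a
product of $n-1$ step functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $m\geq1$ and let
$F(X,n)\subset X^n$ be the space of $n$-tuples of distinct points. The
cohomology of $F(X,n)$ is computed by a differential graded algebra $E(X,n)$
due to Kri\v{z} \cite{K}. Ashraf, Azam and Berceanu \cite{AAB} determined this
algebra as a representation of the symmetric group; see \cite{P} for an
application to elliptic curves. The purpose of this note is to give a short
and self-contained proof of their result.

We begin with the presentation of the model. Coefficients are complex, and
$p_i^*(x)\in H^*(X)^{\otimes n}$ stands for the class $x$ placed in the $i$-th
factor. Take exterior generators $G_{ij}=G_{ji}$ ($1\le i<j\le n$) of degree
$2m-1$. Then $E(X,n)$ is the quotient of the graded commutative algebra
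$H^*(X)^{\otimes n}\otimes\bigwedge(G_{ij})$ by
\begin{align}
p_i^*(x)G_{ij}&=p_j^*(x)G_{ij} &&(x\in H^*(X)),\label{slide}\\
G_{ik}G_{jk}&=G_{ij}G_{jk}-G_{ij}G_{ik} &&(i<j<k).\label{arnold}
\end{align}
The differential kills $H^*(X)^{\otimes n}$ and sends $G_{ij}$ to the diagonal
class in the factors $i,j$. We write $E_q^k(X,n)$ for the part of total degree
$k$ with $q$ exterior factors. A permutation $\sigma\in\Sy_n$ acts by the
algebra automorphism $p_i^*(x)\mapsto p_{\sigma(i)}^*(x)$,
$G_{ij}\mapsto G_{\sigma(i)\sigma(j)}$.

Fix a homogeneous basis $x_1,x_2,\ldots$ of $H^*(X)$, with degrees $|x_h|$.
The \emph{graph} of a product of exterior generators has vertices $1,\ldots,n$
and an edge $\{i,j\}$ for each factor $G_{ij}$.

\begin{defn}[following \cite{AAB}]
A \emph{marked partition} $(\Lambda,h)$ is a partition $\Lambda$ of the set
$\{1,\ldots,n\}$ together with a basis element $x_{h(J)}$ for each block $J$.
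Let $E(\Lambda,h)$ be the span of the elements
$\prod_{J\in\Lambda}p^*_{\min J}(x_{h(J)})\cdot G$, where $G$ is a product of
exterior generators whose graph has the blocks of $\Lambda$ as its components.
The \emph{type} of $(\Lambda,h)$ is the list
$L_*=(\lambda_1\geq\dots\geq\lambda_t)$ of the sizes of the blocks together
with the list $H_*=(h_1,\ldots,h_t)$ of their marks, where $h_i\geq h_{i+1}$
if $\lambda_i=\lambda_{i+1}$. The sum of all $E(\Lambda,h)$ of this type is
denoted by $E(L_*,H_*)$.
\end{defn}

Given a type, cut $\{1,\ldots,n\}$ into consecutive intervals $J_1,\ldots,J_t$
of lengths $\lambda_1,\ldots,\lambda_t$. The \emph{bamboo monomial} of the
type is
\[
\mu=\prod_{i=1}^t p^*_{\min J_i}(x_{h_i})\,B_{J_i},\qquad
B_{\{a,\ldots,b\}}=G_{a,a+1}G_{a+1,a+2}\cdots G_{b-1,b}.
\]
Let $c_i$ be the cycle running through $J_i$ in increasing order. Whenever
$(\lambda_i,h_i)=(\lambda_{i+1},h_{i+1})$, let $v_i$ be the involution which
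exchanges $J_i$ and $J_{i+1}$ by translation. The $v_i$ generate a group $N$.
Put
\[
Z_{(L_*,H_*)}=(\langle c_1\rangle\times\dots\times\langle c_t\rangle)\rtimes N,
\]
and let $\xi=\xi_{(L_*,H_*)}$ be the character of this group given by
\[
\xi(c_i)=\ve(c_i)\,e^{2\pi\sqrt{-1}/\lambda_i},\qquad
\xi(v_i)=(-1)^{\lambda_i-1+|x_{h_i}|},
\]
where $\ve$ is the sign. The main result of \cite{AAB} (Theorem 3.15 there,
together with the decomposition in Theorem 2.13) is the following.

\begin{theorem}[Ashraf--Azam--Berceanu]\label{main}
\textup{a)} There is a decomposition into $\Sy_n$-submodules
\[
E_q^k(X,n)=\bigoplus E(L_*,H_*),
\]
taken over the types with $n-t=q$ and $q(2m-1)+\sum_i|x_{h_i}|=k$. Each summand
is generated by its bamboo monomial, and so contains an irreducible module $V$
at most $\dim V$ times.

\textup{b)} For every type,
\[
E(L_*,H_*)\cong\Ind_{Z_{(L_*,H_*)}}^{\Sy_n}\xi_{(L_*,H_*)}.
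\]
Thus the character of $E_q^k(X,n)$ is the sum of these induced characters over
the types in \textup{a)}, and the character of $E(X,n)$ is their sum over all
types.
\end{theorem}

If the basis $\{x_h\}$ is rational, part a) and the character formulae hold for
the rational model too, since they can be tested after extension of scalars.

In Section \ref{forest} we make the routine reduction to the top component of
the Arnold algebra. The difficulty lies in that component. In \cite{AAB} it is
handled by three separate arguments: the Diamond lemma gives a basis (see also
\cite{Bz}), a double induction on trees shows that the bamboo generates, and
the character is quoted from Stanley \cite{St} and Lehrer--Solomon \cite{LS}.
The known routes to this character go through M\"obius functions of
fixed-point partition lattices \cite{H,St}, through computations in the group
algebra \cite{LS,DPR}, or through the free Lie algebra and Klyachko's theorem
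\cite{Kl,R}.

In Section \ref{module} one argument gives all three facts. Up to the sign
character, the top component is the space of functions on $\Sy_n$ modulo the
polynomials of degree less than $n-1$ in certain step functions. The bamboo
becomes a delta function, so it generates. The module induced from the cyclic
group contains a product of $n-1$ linear factors whose leading term is a
nonzero multiple of the bamboo, so it maps onto the quotient. No trace has to
be computed.

The two ingredients are classical. The step functions and their filtration are
those of Varchenko and Gelfand \cite{VG}; for the representations which they
carry see \cite{M,Br}. The product is, up to normalization, Klyachko's
idempotent \cite{Kl}, and its behaviour under the long cycle is also due to
him. His argument is the closest to ours. It requires two product identities in
the group algebra and a proof that the idempotent is a Lie element (see
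\cite{BBG,MR}), and its conclusion must then be transferred to the Arnold
algebra. We use only the easier identity, equation \eqref{rot} below. The step
which replaces the rest, and which we have not found in the literature, is to
take the leading term of Klyachko's element in the Varchenko--Gelfand
filtration.

In the last section we use the basis obtained on the way to reprove, without a
spectral sequence, the computation for the projective line
\cite[Theorem 1.5]{AAB}, which refines a result of Feichtner and Ziegler
\cite{FZ}.

\begin{theorem}[Ashraf--Azam--Berceanu]\label{line}
For $n\geq3$ the cohomology $H_*^*$ of $E(\C P^1,n)$ satisfies
\[
\sum_{k,q}(\dim H_q^k)\,t^ks^q=(1+st^3)\prod_{j=2}^{n-2}(1+jst).
\]
Its nonzero components are $H_q^q$ and $H_{q+1}^{q+3}$ for $0\leq q\leq n-3$,
and these two are isomorphic $\Sy_n$-modules.
\end{theorem}

Throughout, $\A(n)$ denotes the Arnold algebra \cite{A}, that is,
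$\bigwedge(G_{ij})$ modulo \eqref{arnold}, graded by the number of factors. For
a set $J$ of indices, $\A(J)$ is the same algebra built on $J$, and
$\At(J)=\A^{|J|-1}(J)$.

\section{Cutting the forest into trees}\label{forest}

Call a product $G_{i_1j_1}\cdots G_{i_qj_q}$ \emph{monotonic} if $i_a<j_a$ for
all $a$ and $j_1<\dots<j_q$. To specify one, we join each vertex $j$ to at most
one smaller vertex, which can be done in $j$ ways. So there are $n!$ monotonic
products; $(n-1)!$ of them have $n-1$ factors, and the others have fewer.

\begin{lem}[Arnold \cite{A}]\label{span}
The monotonic products span $\A(n)$. In particular
$\dim\A^{n-1}(n)\leq(n-1)!$, and $\A^{n-1}(n)$ is the span of the products
with connected graph.
\end{lem}

\begin{proof}
Write each factor of a product with its smaller index first. If two factors
have the same second index, then either they are equal and the product is zero,
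or \eqref{arnold} rewrites it in terms of products with a smaller sum of second
indices. This process ends with monotonic products. For the last claim, a
connected graph has at least $n-1$ edges, $\A^q(n)=0$ for $q\geq n$, and a
monotonic product of $n-1$ factors has a connected graph.
\end{proof}

The next statement is the familiar decomposition of Brieskorn \cite{B}, with
coefficients in $H^*(X)$.

\begin{prop}\label{blocks}
We have $E(X,n)=\bigoplus_{(\Lambda,h)}E(\Lambda,h)$, and multiplication gives
linear isomorphisms
\[
\bigotimes_{J\in\Lambda}\At(J)\longrightarrow E(\Lambda,h),\qquad
\bigotimes_J a_J\longmapsto\prod_J p^*_{\min J}(x_{h(J)})\,a_J .
\]
\end{prop}

\begin{proof}
Let $W_J\subset\bigwedge(G_{ij})$ be the span of the monomials whose edges form
a connected graph on $J$. Sorting monomials by their components gives
\[
H^*(X)^{\otimes n}\otimes\bigwedge(G_{ij})=\bigoplus_\Lambda P_\Lambda,\qquad
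P_\Lambda=H^*(X)^{\otimes n}\otimes\bigotimes_{J\in\Lambda}W_J .
\]
All the terms of a relation \eqref{slide} or \eqref{arnold} connect the same
set of vertices. Hence the product of a relation and a monomial lies in a
single $P_\Lambda$, with the indices of the relation in a single block, and we
may compute the quotient in each $P_\Lambda$ separately.

The multiples of \eqref{slide} identify $p_i^*(x)$ with $p_j^*(x)$ along every
edge, hence for all $i,j$ in the same block, whichever graph with components
$\Lambda$ is taken. So they replace the factor $H^*(X)^{\otimes n}$ by
$\bigotimes_{J\in\Lambda}H^*(X)$, which has a basis indexed by the markings
$h$. The multiples of \eqref{arnold} replace each factor $W_J$ by its image in
$\A(J)$, which is $\At(J)$ by Lemma \ref{span}.
\end{proof}

\section{The $\Sy_n$-modules $\A^{n-1}(n)$ and $E(L_*,H_*)$}\label{module}

We treat a single block first and the general type afterwards. Put
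$c=(1,2,\ldots,n)$, $\zeta=e^{2\pi\sqrt{-1}/n}$ and
$B_n=G_{12}G_{23}\cdots G_{n-1,n}$.

\begin{prop}[compare \cite{St,LS}]\label{top}
The $\Sy_n$-module $\A^{n-1}(n)$ has dimension $(n-1)!$. It is generated by
$B_n$, and also by an element $u_n$ such that $c\,u_n=\ve(c)\zeta\,u_n$.
\end{prop}

\begin{proof}
For $n=1$ take $u_1=1$. Let $n\geq2$ and let $\F$ be the algebra of functions
$\Sy_n\to\C$, with the pointwise product and the action
$(\sigma g)(\tau)=g(\tau\sigma)$. For $i\neq j$ define
\[
\theta_{ij}(\tau)=\begin{cases}1&\text{if }\tau(i)<\tau(j),\\
0&\text{otherwise.}\end{cases}
\]
Then $\sigma\theta_{ij}=\theta_{\sigma(i)\sigma(j)}$ and
\begin{equation}\label{theta}
\theta_{ji}=1-\theta_{ij},\qquad \theta_{ij}^2=\theta_{ij},\qquad
\theta_{ik}\theta_{jk}=\theta_{ij}\theta_{jk}+(1-\theta_{ij})\theta_{ik};
\end{equation}
the last identity separates the cases $\tau(i)<\tau(j)$ and $\tau(j)<\tau(i)$.

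Let $\F'$ be the submodule spanned by the products of at most $n-2$ functions
$\theta_{ij}$, and let $Q=\F/\F'$. Apart from terms with fewer factors, the
last two identities in \eqref{theta} are the rewriting rules of Lemma
\ref{span}. By induction on the number of factors, $\F'$ is therefore spanned
by the $n!-(n-1)!$ monotonic products of at most $n-2$ functions $\theta_{ij}$.
Hence
\[
\dim Q\geq(n-1)!.
\]
The function $b=\theta_{12}\theta_{23}\cdots\theta_{n-1,n}$ equals $1$ at the
identity and $0$ elsewhere. So it generates $\F$, and its class $[b]$ generates
$Q$.

\smallskip
\emph{The bamboo.} Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and
let $V$ be the hyperplane spanned by the vectors $\alpha_{ij}=e_i-e_j$. The
group $\Sy_n$ acts by $\ve$ on the line $\bigwedge^{n-1}V$, which is spanned by
$\omega=\alpha_{12}\wedge\dots\wedge\alpha_{n-1,n}$. Define
$\Psi:\A^{n-1}(n)\to(\bigwedge^{n-1}V)\otimes Q$ by
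\[
\Psi(G_{i_1j_1}\cdots G_{i_{n-1}j_{n-1}})=
(\alpha_{i_1j_1}\wedge\dots\wedge\alpha_{i_{n-1}j_{n-1}})\otimes
[\theta_{i_1j_1}\cdots\theta_{i_{n-1}j_{n-1}}].
\]
The right side is alternating in the $n-1$ pairs. It is unchanged when a pair
is reversed, because both tensor factors change sign. It respects
\eqref{arnold} because of \eqref{theta} and the equalities
\[
\alpha_{ik}\wedge\alpha_{jk}=\alpha_{ij}\wedge\alpha_{jk}
=\alpha_{ij}\wedge\alpha_{ik}.
\]
Thus $\Psi$ is well defined and equivariant. It is onto, as
$\Psi(B_n)=\omega\otimes[b]$ generates the target. Since
$\dim\A^{n-1}(n)\leq(n-1)!\leq\dim Q$, both dimensions are $(n-1)!$, the map
$\Psi$ is an isomorphism, and $B_n$ generates $\A^{n-1}(n)$.

\smallskip
\emph{The eigenvector.} Consider the function
\[
f=\prod_{i=1}^{n-1}\bigl(1+(\zeta^i-1)\theta_{i,i+1}\bigr).
\]
Its class is $[f]=\prod_{i=1}^{n-1}(\zeta^i-1)\cdot[b]$. The scalar is nonzero
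because $\zeta$ is primitive, so $[f]$ generates $Q$.

The value $f(\tau)$ is the product of the numbers $\zeta^i$ over the ascents of
$\tau$, that is, over the $i$ with $\tau(i)<\tau(i+1)$. Let $\tau(r)=n$. In
passing from $\tau$ to $c\tau$, the value at $r$ becomes $1$ and the other
values keep their relative order. So the ascent $r-1$ is lost (if $r>1$), the
ascent $r$ is gained (if $r<n$), and nothing else changes. As
$\zeta^0=\zeta^n=1$, we get in every case
\begin{equation}\label{rot}
f(c\tau)=\zeta f(\tau).
\end{equation}
Let $g$ be the function with $g(c^k)=\zeta^k$ which vanishes outside
$\langle c\rangle$; it satisfies $cg=\zeta g$. By \eqref{rot},
\[
f=\sum_\tau f(\tau)\,\tau^{-1}g,
\]
where $\tau$ runs over representatives of the cosets $\langle c\rangle\tau$.
Hence $[g]$ generates $Q$, and we take $u_n=\Psi^{-1}(\omega\otimes[g])$.
\end{proof}

\begin{example}
From $g=\sum_k\zeta^{-k}c^kb$ we find
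$u_n=\sum_{k=0}^{n-1}(\ve(c)\zeta)^{-k}c^kB_n$, a generator of the kind used in
\cite{LS,DPR}. For $n=3$ we have $f=g+\zeta^2(12)g$ and $[f]=3[b]$. In the
Arnold algebra this reads
\[
u_3=G_{12}G_{23}+\zeta^2G_{23}G_{13}+\zeta G_{13}G_{12},\qquad
u_3-\zeta^2(12)u_3=3\,G_{12}G_{23}.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
a) By \eqref{slide} a mark may be placed at any vertex of its block. So $\Sy_n$
permutes the summands $E(\Lambda,h)$ of Proposition \ref{blocks} as it permutes
the marked partitions, and the orbits are the types. A summand with $t$ blocks
has $q=n-t$ and $k=q(2m-1)+\sum_i|x_{h_i}|$. This gives the decomposition.

Fix a type, and let $M\cong\bigotimes_i\At(J_i)$ be the summand with blocks
$J_1,\ldots,J_t$ and marks $h_1,\ldots,h_t$. The group
$\Sy_{L_*}=\Sy_{\lambda_1}\times\dots\times\Sy_{\lambda_t}$ acts on $M$ factor
by factor. Let $u_{J_i}\in\At(J_i)$ be the element $u_{\lambda_i}$ with its
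indices translated to $J_i$, and put
\[
u=y_1y_2\cdots y_t,\qquad y_i=p^*_{\min J_i}(x_{h_i})\,u_{J_i}.
\]
By Proposition \ref{top}, both $\mu$ and $u$ are tensor products of generators.
So each of them generates $M$ under $\Sy_{L_*}$, and hence $E(L_*,H_*)$ under
$\Sy_n$. In particular $E(L_*,H_*)$ is a quotient of the regular
representation, which bounds the multiplicities.

b) Write $Z=Z_{(L_*,H_*)}$. The cycle $c_i$ multiplies $y_i$ by $\xi(c_i)$ and
fixes the other factors of $u$. The involution $v_i$ exchanges the adjacent
factors $y_i$ and $y_{i+1}$, both of degree $(\lambda_i-1)(2m-1)+|x_{h_i}|$, so
it multiplies $u$ by $\xi(v_i)$. Thus $Z$ acts on the line $\C u$ by $\xi$, and
we obtain a surjection
\[
\Ind_Z^{\Sy_n}\xi=\C[\Sy_n]\otimes_{\C[Z]}\C u\longrightarrow E(L_*,H_*),
\qquad\sigma\otimes u\longmapsto\sigma u.
\]
The stabilizer of the marked partition of $M$ is $\Sy_{L_*}\rtimes N$, so
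\[
\dim E(L_*,H_*)=\frac{n!}{|N|\prod_i\lambda_i!}\,\prod_i(\lambda_i-1)!
=\frac{n!}{|N|\prod_i\lambda_i}=[\Sy_n:Z].
\]
The surjection is therefore an isomorphism.
\end{proof}

\section{An example: the projective line}

Write $E(n)=E(\C P^1,n)$, let $H(n)$ be its cohomology, and put $w_i=p_i^*(w)$,
where $w\in H^2(\C P^1)$ is the class of a point. Then $dG_{ij}=w_i+w_j$. We add
one point at a time, imitating the fibration of Fadell and Neuwirth \cite{FN}.

\begin{proof}[Proof of Theorem \ref{line}]
By Lemma \ref{span} and Propositions \ref{blocks} and \ref{top}, the monotonic
products, with a mark $1$ or $w$ at the least vertex of each component, form a
basis of $E(n)$. In such a product the vertex $n$ is either isolated or joined
to exactly one smaller vertex. So $E(n)$ is a free $E(n-1)$-module with basis
$1,w_n,G_{1n},\ldots,G_{n-1,n}$. In this basis we may replace $w_n$ by
$dG_{1n}$.

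From $dG_{12}=w_1+w_2$ and $d(w_1G_{12})=w_1w_2$ we get
$H(2)=\C[w_1]/(w_1^2)$. The complex $E(3)$ is the direct sum of the acyclic
complex $E(2)\otimes\langle G_{13},dG_{13}\rangle$ and of
$E(2)\oplus E(2)\gamma$, where $\gamma=G_{23}-G_{13}$. The latter is the cone
of multiplication by $d\gamma=w_2-w_1$, which acts on $H(2)$ as $-2w_1$. Hence
$H(3)$ has a basis $1,\eta$, where $\eta\in H_1^3$ has the bidegree of
$w_1\gamma$.

Let $n\geq4$. For each $i=2,\ldots,n-1$ choose an index $l\notin\{1,i,n\}$ and
replace $G_{in}$ in the basis by the cross-ratio cocycle
\[
\gamma_i=G_{in}-G_{1n}+G_{1l}-G_{il}.
\]
Multiplication is now an isomorphism of complexes
\[
E(n-1)\otimes\langle1,\gamma_2,\ldots,\gamma_{n-1},G_{1n},dG_{1n}\rangle
\longrightarrow E(n).
\]
So $H(n)$ is free over $H(n-1)$ on $1$ and $n-2$ classes in $H_1^1$. By
induction this gives the polynomial, and shows that multiplication by $\eta$ is
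a bijection $H_q^q\to H_{q+1}^{q+3}$.

Finally, $\Sy_n$ acts on $H_1^3=\C\eta$ either trivially or by $\ve$. A
monomial with a single exterior factor $G_{ij}$ is fixed by the transposition
$(ij)$, so it is killed by $\sum_\sigma\ve(\sigma)\sigma$. Hence $\eta$ is
invariant and the bijection is equivariant.
\end{proof}

\end{document}
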